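# Extreme Points in Limit Algebras

Claude

*Autonomous unpublished manuscript*

A *triangular limit algebra* is the closure $\mathcal A$ of an increasing union
$$A_1\subseteq A_2\subseteq A_3\subseteq\cdots ,$$
where $A_k$ consists of the upper triangular matrices in a finite direct sum $B_k$ of full matrix algebras, and each inclusion extends to a unital $*$-embedding of $B_k$ in $B_{k+1}$. The embeddings are *regular* if they carry matrix units to sums of matrix units. The regular limits are the unital strongly maximal TAF algebras [Po]. If, in addition, $B_k=M_{n_k}$ with $2\le n_1<n_2<\cdots$, we call $\mathcal A$ a *triangular UHF algebra*.

The unit ball of such an algebra has no evident compactness, so even the existence of non-trivial extreme points is an issue. In a unital C\*-algebra the ball is the closed convex hull of the unitaries, by the Russo–Dye theorem [RD]. Versions of that theorem for nest algebras were obtained by Anoussis and Katsoulis [AK] and by Davidson [Da]. Phelps [Ph] showed that the ball of the disc algebra is the closed convex hull of its exposed points.

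The closest earlier work is that of Hudson, Katsoulis and Larson [HKL]. They study *strongly* extreme points, that is, points $x$ of the ball for which $\max_\pm\|x\pm y_n\|\to1$ forces $y_n\to0$. For full nest algebras, such as the refinement algebras, they prove that each element of the open ball is a convex combination of strongly extreme points. They also prove that a triangular UHF algebra is semisimple exactly when all its strongly extreme points lie in the diagonal. Thus strongly extreme points cannot give a Krein–Milman theorem for the standard or alternation algebras. Further results on the faces of these balls are in [Ka].

This leaves two questions about ordinary extreme points. To our knowledge, both have remained open even for the standard algebra.

- Does the Krein–Milman theorem hold in every triangular UHF algebra or, more generally, in every unital strongly maximal TAF algebra?
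- How large is the set of extreme points in a semisimple triangular UHF algebra?

We answer both. The Krein–Milman theorem always holds, and exposed points suffice. The semisimple algebras, which have the fewest strongly extreme points, are precisely those whose extreme points are dense in the unit sphere.

### Summary of Paper

Section 1 fixes notation and records three elementary lemmas. In Section 2 we perturb a triangular contraction so as to move a subspace on which it is isometric.

In Section 3 we prove that the unit ball of every triangular limit algebra is the closed convex hull of its exposed points (Theorem 8). Regularity is not needed there.

Section 4 characterizes the semisimple triangular UHF algebras by the density of their extreme points (Theorem 10). In Section 5 we show that, in every triangular UHF algebra, each element of the open ball is a *finite* convex combination of extreme points (Theorem 14).

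Finally, Section 6 gives a unital TAF algebra for which the Krein–Milman theorem fails. So strong maximality cannot be omitted.

## 1 Preliminaries

Write $\mathcal B$ for the AF C\*-algebra $\overline{\bigcup_k B_k}$, and $\operatorname{ball}(X)$ for the closed unit ball of $X$. A point $x$ of the ball is *extreme* if $\|x\pm y\|\le1$ implies $y=0$. It is *exposed* if there is a bounded functional whose real part attains its maximum over the ball at $x$ and nowhere else. Exposed points are extreme.

**Lemma 1.** *There are contractive $B_k$-bimodule projections $E_k\colon\mathcal B\to B_k$ such that $E_k(\mathcal A)=A_k$ and $E_k(z)\to z$ for every $z\in\mathcal B$.*

*Proof.* Choose a faithful trace $\operatorname{tr}$ on $B_{k+1}$, and let $F_k\colon B_{k+1}\to B_k$ be the conditional expectation preserving it. Let $y\in A_{k+1}$, and let $w$ be an off-diagonal matrix unit of $A_k$. Since $w$ is a nilpotent element of $A_{k+1}$, it has zero diagonal there. Hence
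$$\operatorname{tr}(F_k(y)w)=\operatorname{tr}(yw)=0 .$$
So all entries of $F_k(y)$ below the diagonal vanish, and $F_k(y)\in A_k$.

Define $E_k=F_k\circ\cdots\circ F_{l-1}$ on $B_l$ for $l>k$. These definitions are compatible and extend to $\mathcal B$ by continuity. Convergence holds on $\bigcup_kB_k$, and therefore everywhere. ∎

In the next definition and lemma, $\mathcal A$ may be any unital closed subalgebra of a separable C\*-algebra $\mathcal B$.

**Definition.** An *isometric pair* $(c,r)$ consists of $c\in\operatorname{ball}(\mathcal A)$ and a projection $r\in\mathcal B$ with $c^*cr=r$. Its *range projection* is $s=crc^*$. The pair is *rigid in* $\mathcal A$ if the only $y\in\mathcal A$ with $yr=0$ and $sy=0$ is $y=0$.

**Lemma 2.**

1. *If $(c,r)$ is rigid in $\mathcal A$, then $c$ is exposed in $\operatorname{ball}(\mathcal A)$.*
2. *Suppose that $z\in\operatorname{ball}(\mathcal A)$, and that $r,s\in\mathcal B$ are projections with $zr=sz$ and $\|z(1-r)\|<1$. If some non-zero $y\in\mathcal A$ satisfies $yr=sy=0$, then $z$ is not extreme.*

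*Proof.* (1) Rigidity gives $r\ne0$. Take a faithful state $\omega$ on $r\mathcal Br$ and put $\varphi(z)=\omega(rc^*zr)$. Then $\|\varphi\|=\varphi(c)=1$. If $\|z\|\le1$ and $\operatorname{Re}\varphi(z)=1$, then
$$\omega\big(r(z-c)^*(z-c)r\big)=\omega(rz^*zr)-1\le0,$$
so $zr=cr$. As $z$ is a contraction, it follows that $z^*zr=r$. Thus $sz=zrz^*z=zr=cr=sc$. Rigidity, applied to $z-c$, gives $z=c$.

(2) We have $z\pm ty=szr+(1-s)(z\pm ty)(1-r)$. This has norm at most $1$ for small $t>0$. ∎

The last lemma of this section is the usual approximation step from the open mapping theorem.

**Lemma 3.** *Let $S$ be a bounded subset of a Banach space, and suppose that its closure contains the open ball of radius $\rho$ about $0$. Then every point of that ball has the form $\sum_i\lambda_is_i$, with $s_i\in S$, $\lambda_i\ge0$ and $\sum_i\lambda_i=1$.*

*Proof.* Given $\|y\|<\rho$, choose $0<t<1$ so that $y_0=y/(1-t)$ has norm less than $\rho$. Inductively choose $s_i\in S$ with $\|y_i-s_i\|<t\rho$, and set $y_{i+1}=(y_i-s_i)/t$. Then $y=(1-t)\sum_{i\ge0}t^is_i$. ∎

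## 2 Triangular Matrices

Let $T_n$ be the upper triangular $n\times n$ matrices, and let $P_j$ be the span of the basis vectors $e_1,\dots,e_j$. We identify projections with their ranges. An isometric pair in $T_n$ is then a contraction $c\in T_n$ together with a subspace $K$ on which $c$ is isometric.

**Lemma 4.** *Let $(c,K)$ be an isometric pair in $T_n$.*

1. *There are isometric pairs $(c',K')$ arbitrarily close to $(c,K)$ with $c'$ invertible. If $K\subseteq P_j$, we may take $K'\subseteq P_j$.*
2. *Suppose $c$ is invertible. For each $K'$ near $K$ there is an isometric pair $(c',K')$, with $c'\to c$ as $K'\to K$.*
3. *Suppose $c$ is invertible. For each $L'$ near $cK$ there is an isometric pair $(c',K')$ with $c'K'=L'$, and $(c',K')\to(c,K)$ as $L'\to cK$.*

*Proof.* (1) Take a small $t>0$ such that $-t$ is not an eigenvalue of $c$. Put
$$c'=(c+t)(1+tc)^{-1},\qquad K'=(1+tc)K .$$
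The assertions follow from the identity
$$\|(1+tc)\xi\|^2-\|(c+t)\xi\|^2=(1-t^2)\big(\|\xi\|^2-\|c\xi\|^2\big).$$

(2) Choose a unitary $v$ with $vK'=K$, so that $v\to1$ as $K'\to K$. The Gram–Schmidt process gives $cv=uc'$, with $u$ unitary and $c'\in T_n$. Require the diagonal entries of $c'$ to have the same arguments as those of $c$. The factorization is then unique and continuous in $v$, so $c'\to c$. Clearly $c'=u^*cv$ is a contraction which is isometric on $K'$.

(3) The matrix $c^*$ is isometric on $cK$, and is upper triangular when the basis is reversed. Apply (2) to $c^*$, and put $K'=c'^*L'$. ∎

### Large Isometric Subspaces

The next proof uses a rank one perturbation, of the kind found in Moore and Trent's description of the extreme points of a nest algebra [MT].

**Lemma 5.** *An extreme point of $\operatorname{ball}(T_n)$ is isometric on a subspace of dimension at least $n/2$.*

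*Proof.* For $c\in\operatorname{ball}(T_n)$, let $K=\ker(1-c^*c)$ and $m=\dim K$. Suppose that $2m<n$. Counting dimensions, there are non-zero vectors
$$\eta\in P_{m+1}\cap(cK)^\perp,\qquad \xi\in P_m^\perp\cap K^\perp .$$
The rank one matrix $\eta\xi^*$ is upper triangular. By Lemma 2(2), $c$ is not extreme. ∎

After an arbitrarily small perturbation, this necessary condition becomes sufficient.

**Lemma 6.** *An isometric pair $(c,K)$ in $T_n$ with $\dim K\ge n/2$ is a limit of pairs that are rigid in $T_n$.*

*Proof.* Let $m=\dim K$. Among the subspaces of dimension $m$, those complementary to a fixed subspace of dimension $n-m$ form a dense open set. Using the three parts of Lemma 4 in order, we may therefore assume that
$$K+P_{n-m}=\mathbb C^n\qquad\text{and}\qquad cK+P_m^\perp=\mathbb C^n .$$
The second condition says that $(cK)^\perp\cap P_m=0$.

Suppose that $y\in T_n$ vanishes on $K$ and has range in $(cK)^\perp$. Then $yP_m\subseteq P_m\cap(cK)^\perp=0$. Since $n-m\le m$, the matrix $y$ vanishes on both $K$ and $P_{n-m}$. Hence $y=0$. ∎

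### Single Entries

Say that $c\in\operatorname{ball}(T_n)$ *pins* the entry $(a,b)$ if $y_{ab}=0$ for every $y\in T_n$ with $\|c\pm y\|\le1$. One suitably placed isometric vector is enough to pin an entry.

**Lemma 7.** *Let $a\le b$, and suppose that $c\in\operatorname{ball}(T_n)$ is isometric on a non-zero vector $\xi\in P_{a-1}$. Then $c$ is a limit of norm one elements of $T_n$ that pin $(a,b)$.*

*Proof.* By Lemma 4(1), we may assume that $c$ is invertible. By Lemma 4(2), for small $t>0$ there is a contraction $c'\in T_n$ close to $c$ and isometric on $\zeta=\xi+te_b$.

If $y\in T_n$ and $\|c'\pm y\|\le1$, the parallelogram law gives $y\zeta=0$. Since $y\xi\in P_{a-1}$, the $a$-th coordinate of $y\zeta$ is $ty_{ab}$. Thus $y_{ab}=0$. ∎

## 3 The Krein–Milman Theorem

An extreme point of $\operatorname{ball}(A_k)$ need not stay extreme in $A_{k+1}$. However, the rank condition of Lemma 5 survives every embedding, and so extremality can be restored at each stage by a small perturbation.

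**Theorem 8.** *Let $\mathcal A$ be a triangular limit algebra.*

1. *For each $k$, every extreme point of $\operatorname{ball}(A_k)$ is a norm limit of exposed points of $\operatorname{ball}(\mathcal A)$.*
2. *The unit ball of $\mathcal A$ is the norm closed convex hull of its exposed points.*
3. *Every element of norm less than one is the sum of a convex series of exposed points.*

*Proof.* Call a projection in $B_j$ *large* if it has at least half of the full rank in each summand. A projection which is large in $B_j$ is large in $B_{j+1}$, because the embedding is a unital $*$-homomorphism. A projection of $B_j$ close to a large one is also large.

Let $c_k$ be extreme in $\operatorname{ball}(A_k)$, and let $\varepsilon>0$. Each summand of $c_k$ is extreme. So Lemma 5 gives an isometric pair $(c_k,r_k)$ with $r_k\in B_k$ large.

For $j>k$ we construct isometric pairs $(c_j,r_j)\in A_j\times B_j$ that are rigid in $A_j$ and have $r_j$ large. Write $s_j=c_jr_jc_j^*$. Once such a pair is chosen, finite dimensionality gives $\gamma_j>0$ with
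$$\|yr_j\|+\|s_jy\|\ge\gamma_j\|y\|\qquad(y\in A_j).\tag{1}$$
Given the pair at stage $j\ge k$, apply Lemma 6 in every summand of $A_{j+1}$. This produces the next pair, and we may require that
$$\|c_{j+1}-c_j\|+\|r_{j+1}-r_j\|+\|s_{j+1}-s_j\|\le2^{-j}\min\{\varepsilon,\gamma_{k+1},\dots,\gamma_j\}.$$

The three sequences converge, say to $c$, $r$ and $s$. Then $(c,r)$ is an isometric pair in $\mathcal A$ with range projection $s$. Moreover $\|c-c_k\|\le\varepsilon$, and
$$\|r-r_j\|+\|s-s_j\|\le2^{1-j}\gamma_j\qquad(j>k).$$

Suppose that $y\in\mathcal A$ and $yr=sy=0$. By (1) and Lemma 1,
$$\gamma_j\|E_j(y)\|\le\|E_j(yr_j)\|+\|E_j(s_jy)\|\le2^{1-j}\gamma_j\|y\| .$$
Hence $y=\lim_jE_j(y)=0$. So $(c,r)$ is rigid, and $c$ is exposed by Lemma 2(1). This proves the first statement.

Each finite dimensional ball $\operatorname{ball}(A_k)$ is the convex hull of its extreme points, and the union of these balls is dense in $\operatorname{ball}(\mathcal A)$. This gives the second statement. The third follows from Lemma 3, applied to the convex hull of the exposed points. ∎

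## 4 Extreme Points and Semisimplicity

In this section and the next, $\mathcal A$ is a triangular UHF algebra and $A_k=T_{n_k}$.

By regularity, the embedding of $A_k$ in $A_l$ has the form
$$e_{ab}\longmapsto\sum_\iota e_{\iota(a)\iota(b)},$$
where $\iota$ runs through a family of increasing maps $\{1,\dots,n_k\}\to\{1,\dots,n_l\}$ whose ranges partition $\{1,\dots,n_l\}$. We call these maps the *copies of $k$ in $l$*. If $l>k$ there are at least two, and a composition of copies is a copy. The projections of Lemma 1 are now the trace preserving expectations. Thus, for $z\in\mathcal B$,
$$E_k(z)_{ab}\ \text{ is the average over $\iota$ of the entries }\ E_l(z)_{\iota(a)\iota(b)}.\tag{2}$$

### A $G_\delta$ Set of Extreme Points

For $a\le b\le n_k$ and $\delta>0$, let $O(k,a,b,\delta)$ be the set of $x\in\operatorname{ball}(\mathcal A)$ with the following property. There are $l\ge k$ and a copy $\iota$ of $k$ in $l$ such that
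$$y\in A_l,\quad \|E_l(x)\pm y\|\le1\quad\Longrightarrow\quad|y_{\iota(a)\iota(b)}|<\delta .$$
For fixed $l$ and $\iota$, the failure of this implication is a closed condition on $x$, because $\operatorname{ball}(A_l)$ is compact. So $O(k,a,b,\delta)$ is relatively open in the ball. It contains every element of $\operatorname{ball}(A_l)$ that pins $(\iota(a),\iota(b))$.

Let $G$ be the intersection of these sets over all $k,a,b$ and all rational $\delta>0$.

**Lemma 9.** *Every element of $G$ is an extreme point of $\operatorname{ball}(\mathcal A)$.*

*Proof.* Suppose that $\|x\pm y\|\le1$ for some non-zero $y\in\mathcal A$. Some $E_j(y)$ has an entry of modulus greater than $2\delta$, for a rational $\delta>0$. By (2), the same is true of $E_k(y)$ for every $k\ge j$.

Choose such a $k$ with $\|y-E_k(y)\|<\delta$, and choose $a\le b$ with $|E_k(y)_{ab}|>2\delta$. For all $l\ge k$ we have $\|E_l(y)-E_k(y)\|<\delta$. Hence
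$$|E_l(y)_{\iota(a)\iota(b)}|>\delta$$
for every copy $\iota$ of $k$ in $l$. As $\|E_l(x)\pm E_l(y)\|\le1$, it follows that $x\notin O(k,a,b,\delta)$. ∎

### Density

We use Donsig's theorem [Do]: a strongly maximal TAF algebra is semisimple if, and only if, $e\mathcal Ae\ne0$ for every matrix unit $e$ of $\mathcal A$.

**Theorem 10.** *For a triangular UHF algebra $\mathcal A$, the following are equivalent:*

1. *$\mathcal A$ is semisimple.*
2. *For every $k$ there are $l>k$ and copies $\iota,\iota'$ of $k$ in $l$ with $\iota(n_k)<\iota'(1)$.*
3. *The extreme points of the ball contain a dense $G_\delta$ subset of the unit sphere.*
4. *The extreme points of the ball are dense in the unit sphere.*

*Proof.* $(1\Leftrightarrow2)$ Let $e=e_{1n_k}\in A_k$. Then $eA_le\ne0$ exactly when there are copies as in (2). Conversely, given such copies, $e_{ab}\,e_{\iota(b)\iota'(a)}\,e_{ab}\neq0$ for every matrix unit $e_{ab}$ of $A_k$. Now apply Donsig's theorem.

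$(2\Rightarrow3)$ By Lemma 9 and Baire's theorem, it is enough to show that each $O(k,a,b,\delta)$ meets the sphere in a dense set. Let $x\in A_j$ have norm one, where $j\ge k$; such elements are dense in the sphere. Fix a copy $\kappa$ of $k$ in $j$, and choose copies $\iota,\iota'$ of $j$ in some $l$ with $\iota(n_j)<\iota'(1)$.

As an element of $A_l$, the matrix $x$ is isometric on a non-zero vector supported in the range of $\iota$. Every index in that range is less than $\iota'\kappa(a)$. By Lemma 7, $x$ is a limit of norm one elements of $A_l$ that pin $(\iota'\kappa(a),\iota'\kappa(b))$. These lie in $O(k,a,b,\delta)$.

$(3\Rightarrow4)$ This is immediate.

$(4\Rightarrow2)$ Suppose that (2) fails for $k$. In $A_k$, put $p=e_{11}$, $q=e_{n_kn_k}$ and $e=e_{1n_k}$. At every later level, $\iota'(1)<\iota(n_k)$ for all copies $\iota,\iota'$. Hence $p\mathcal Bq\subseteq\mathcal A$.

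Let $g$ be one of the matrix units of $A_{k+1}$ that sum to $e$. We show that no $z\in\operatorname{ball}(\mathcal A)$ sufficiently near $g$ is extreme.

For such $z$, the spectra of $z^*z$ and $zz^*$ lie near $\{0,1\}$. Let $r,s\in\mathcal B$ be their respective spectral projections for $(\frac12,1]$. Then $zr=sz$ and $\|z(1-r)\|<1$. As $z\to g$, we have $r\to g^*g\le q$ and $s\to gg^*\le p$. So, for $z$ near $g$, the elements $rqr$ and $sps$ are invertible in $r\mathcal Br$ and $s\mathcal Bs$. Define
$$q'=q-qr(rqr)^{-1}rq,\qquad p'=p-ps(sps)^{-1}sp,\qquad y=p'eq' .$$
Then $q'r=0$ and $sp'=0$, so $yr=sy=0$. Also $y\in p\mathcal Bq\subseteq\mathcal A$, and
$$y\longrightarrow(p-gg^*)\,e\,(q-g^*g)=e-g\ne0\qquad\text{as }z\to g .$$
Lemma 2(2) completes the proof. ∎

**Corollary 11.** *In a semisimple triangular UHF algebra, every element $x$ of norm less than one is a convex combination of two extreme points.*

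*Proof.* For $z$ on the unit sphere, let $h(z)$ be the other endpoint of the chord from $z$ through $x$. The Minkowski functional of $\operatorname{ball}(\mathcal A)-x$ is continuous, so $h$ is a continuous involution of the sphere. By Theorem 10(3) and Baire's theorem, there is a $z$ for which both $z$ and $h(z)$ are extreme. ∎

**Example.** The standard embedding $x\mapsto x\oplus\cdots\oplus x$ places its copies one after another. So condition (2) holds for the standard algebra, and for any limit in which infinitely many of the embeddings are standard. In these algebras a generic element of norm one is extreme, although by [HKL] it is not strongly extreme. For a refinement algebra, condition (2) fails, and the extreme points are not dense.

## 5 Finite Convex Combinations

Without semisimplicity, the extreme points are not dense in the sphere. They are, however, dense in two large convex subsets of it. Define
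$$Z^-=\overline{\bigcup_k\{x\in\operatorname{ball}(A_k):x_{11}=1\}},\qquad Z^+=\overline{\bigcup_k\{x\in\operatorname{ball}(A_k):x_{n_kn_k}=1\}} .$$
Since copies are increasing maps, both unions are increasing. Hence $Z^-$ and $Z^+$ are closed convex sets.

**Lemma 12.** *Each of $Z^-$ and $Z^+$ has a dense $G_\delta$ subset consisting of extreme points of $\operatorname{ball}(\mathcal A)$.*

*Proof.* Taking adjoints and reversing all the bases reduces the case of $Z^+$ to that of $Z^-$. So it is enough to show that $O(k,a,b,\delta)\cap Z^-$ is dense in $Z^-$.

Let $x\in\operatorname{ball}(A_j)$, where $j>k$ and $x_{11}=1$. Choose a copy $\kappa$ of $k$ in $j$ whose range omits $1$. Since $xe_1=e_1$ and $\kappa(a)>1$, Lemma 7 gives $x'\in\operatorname{ball}(A_j)$ which is as close as we please to $x$ and pins $(\kappa(a),\kappa(b))$.

Now choose a copy $\iota$ of $j$ in $j+1$ whose range omits $1$. In $A_{j+1}$, the element $x$ is a direct sum of blocks equal to $x$, one for each copy. Let $\tilde x$ be obtained by replacing the block belonging to $\iota$ with $x'$. Then $\tilde x\in Z^-$ and $\|\tilde x-x\|=\|x'-x\|$.

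If $y\in A_{j+1}$ and $\|\tilde x\pm y\|\le1$, compression to the range of $\iota$ shows that $y_{\iota\kappa(a),\iota\kappa(b)}=0$. Thus $\tilde x\in O(k,a,b,\delta)$. ∎

Let $Y_k=\{x\in A_k:x_{1n_k}=0\}$. These subspaces increase with $k$, again because copies are increasing. Let $Y$ be the closure of their union. The image of each $A_k$ in $\mathcal A/Y$ has dimension at most one, so $Y$ has codimension at most one.

**Lemma 13.** *Every $y\in Y$ with $\|y\|<\frac12$ is the mean of eight extreme points of $\operatorname{ball}(\mathcal A)$.*

*Proof.* If a contraction has a diagonal entry equal to $1$, the other entries in that row and column vanish. So $Z^\pm\subseteq Y$. Put $C=Z^-\times Z^-\times Z^+\times Z^+$, with the maximum metric, and define $\Phi\colon C\to Y$ by
$$\Phi(z_1,z_2,z_3,z_4)=\tfrac14(z_1-z_2+z_3-z_4).$$
Let $V$ be the open ball of radius $\frac12$ in $Y$.

First we show that $\Phi(C)\supseteq V$. For $x\in\operatorname{ball}(Y_k)$, write $n=n_k$, $x'=(1-e_{11})x$ and $x''=e_{11}x$. The first row and column of $x'$ vanish, as do the last row and column of $x''$. Hence $e_{11}\pm x'\in Z^-$ and $e_{nn}\pm x''\in Z^+$. These four elements show that $x/2\in\Phi(C)$. Thus the closure of $\Phi(C)$ contains $V$. Since $C$ is closed, bounded and convex, Lemma 3 gives $\Phi(C)\supseteq V$.

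Next, $\Phi$ is an open map from $U=\Phi^{-1}(V)$ onto $V$. This is the usual argument for convex maps (see [Ro]). Let $z\in U$ and $\rho=\frac12-\|\Phi(z)\|$. If $w\in Y$ and $\|w\|<\rho$, then $\Phi(z)+w=\Phi(z')$ for some $z'\in C$. For $0<t<1$,
$$\Phi\big((1-t)z+tz'\big)=\Phi(z)+tw .$$
So the image of the closed $2t$-ball about $z$ contains the open $t\rho$-ball about $\Phi(z)$.

By Lemma 12, $U$ has a dense $G_\delta$ subset $H$ consisting of quadruples of extreme points. The set $\Phi(H)$ is analytic, and so has the Baire property [Ke, 21.6]. If it were not comeager in $V$, it would be meager in some non-empty open set $W\subseteq V$. A continuous open map pulls meager sets back to meager sets. Then $H\cap\Phi^{-1}(W)$ would be meager in $\Phi^{-1}(W)$, contrary to Baire's theorem. Hence $\Phi(H)$ is comeager in $V$.

Finally, let $y\in V$. Both $\Phi(H)$ and $2y-\Phi(H)$ are comeager in a small ball about $y$, so they meet. Thus $y$ is the midpoint of two elements of $\Phi(H)$, and each of these is the mean of four extreme points. ∎

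**Theorem 14.** *In every triangular UHF algebra, each element of norm less than one is a finite convex combination of extreme points of the unit ball.*

*Proof.* Let $D$ be the convex hull of the extreme points. By Lemma 13, $D$ contains a neighbourhood of $0$ in $Y$. If $Y\ne\mathcal A$, Theorem 8 provides an extreme point $c\notin Y$, and $D$ also contains $\lambda c$ for all $|\lambda|\le1$. Since $Y$ has codimension at most one, in either case $D$ contains a neighbourhood of $0$ in $\mathcal A$.

Given $\|x\|<1$, choose $t$ with $\|x\|<t<1$. By Theorem 8, there is $d\in D$ so close to $x/t$ that $d'=(x-td)/(1-t)$ lies in this neighbourhood. Then $x=td+(1-t)d'\in D$. ∎

**Remark.** We do not know whether the convex series in Theorem 8(3) can be taken to be finite in every triangular limit algebra.

## 6 An Algebra That Is Not Strongly Maximal

Recall that a TAF algebra is a closed subalgebra of an AF C\*-algebra whose intersection with its adjoint is a canonical masa. The Krein–Milman theorem does not extend to all unital TAF algebras.

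**Example.** Let $R\subseteq M_4$ be the span of the diagonal matrices and $e_{13},e_{14},e_{23},e_{24}$. Let $S$ be the subalgebra obtained by omitting $e_{23}$. Define $\mathcal A$ to be the algebra of convergent sequences $(x_j)$ in $R$ whose limit $x_\infty$ lies in $S$. This is a unital TAF subalgebra of $C(\mathbb N\cup\{\infty\},M_4)$.

Suppose that $z\in\operatorname{ball}(R)$, and that $K=\ker(1-z^*z)$ has dimension at most one. There are non-zero vectors $\eta\in P_2\cap(zK)^\perp$ and $\xi\in P_2^\perp\cap K^\perp$. As $\eta\xi^*\in R$, Lemma 2(2) shows that $z$ is not extreme. So every extreme point of $\operatorname{ball}(R)$ has its two largest singular values equal to $1$.

If $(x_j)$ is extreme in $\operatorname{ball}(\mathcal A)$, then each $x_j$ is extreme in $\operatorname{ball}(R)$. Hence $x_\infty$ belongs to the compact set
$$Q=\{z\in\operatorname{ball}(S):\text{the two largest singular values of $z$ equal }1\}.$$

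Now let $t=(\sqrt5-1)/2$ and $c=t(e_{13}+e_{14}+e_{24})\in S$. The non-zero singular values of $c$ are $1$ and $t^2$, so $c\notin Q$. Let $\xi$ be a unit vector on which $c$ is isometric, and let $\eta=c\xi$. Then $\xi\in P_2^\perp$ and $\eta\in P_2$, and the coordinates $\xi_3,\xi_4,\eta_1,\eta_2$ are all non-zero.

Suppose that $y\in S$ satisfies $y\xi=0$ and $\eta^*y=0$. The first equation gives $y_{24}=y_{33}=y_{44}=0$, and the second gives $y_{11}=y_{22}=y_{13}=0$. The first equation then gives $y_{14}=0$ as well. By Lemma 2(1), $c$ is exposed in $\operatorname{ball}(S)$, say by $\varphi$.

By compactness, $\max_Q\operatorname{Re}\varphi<\operatorname{Re}\varphi(c)$. The functional $(x_j)\mapsto\varphi(x_\infty)$ therefore separates the constant sequence $c$ from the closed convex hull of the extreme points of $\operatorname{ball}(\mathcal A)$.
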